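\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\eet}{\operatorname{\acute{e}t}}
\newcommand{\synt}{\operatorname{syn}}
\newcommand{\crr}{\operatorname{cr}}
\newcommand{\dr}{\operatorname{dR}}
\newcommand{\an}{\operatorname{an}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\sj}{\mathcal{J}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\scc}{\mathcal{C}}
\newcommand{\sk}{\mathcal{K}}
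\newcommand{\ovk}{\overline{K}}
\newcommand{\ovf}{\overline{F}}
\numberwithin{equation}{section}

\begin{document}
\title[Beyond the stable range]{Syntomic cohomology and $p$-adic motivic cohomology beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a smooth projective scheme over a $p$-adic integer ring, $p$-adic motivic cohomology of weight $r$ agrees with syntomic cohomology in degrees at most $r$. We show that, for $r\geq 2$, they also agree in degree $r+1$, provided the generic fiber satisfies the Lefschetz standard conjecture in degree $r$. This covers, for instance, abelian schemes of any dimension. It determines the corank of the $p$-primary torsion in the Chow group of codimension two cycles in terms of the syntomic regulator. We also show that, with finite coefficients, the comparison fails in degree $r+2$ for every $r\geq2$.
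\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a finite extension of $\Q_p$ and let $X$ be a smooth projective scheme over $\so_K$. The $p$-adic motivic cohomology of $X$, built from algebraic cycles, maps to its syntomic cohomology, built from differential forms:
$$
\cl^{\synt}_{i,r}: H^i_{\M}(X,\Q_p(r))\to H^i_{\synt}(X,r).
$$
By the work of Geisser \cite{Ge} for $r\leq p-2$, and of Ertl and Nizio{\l} \cite{EN} in general, this map is bijective for $i\leq r$ and injective for $i=r+1$. This is the range of the Beilinson--Lichtenbaum Conjecture, and on the level of sheaves it is optimal. In weight one, the first cokernel is the rational Tate module of the Brauer group of $X$.

The aim of this paper is to show that in higher weights there is one more degree in which the two theories agree. We need a hypothesis on the generic fiber. Let $Y$ be a smooth projective $K$-scheme of pure dimension $d$, with hyperplane class $L$. We say that $Y$ \emph{satisfies $B_r$} if $d\leq r$, or if the inverse of the hard Lefschetz isomorphism
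$$
L^{d-r}:H^r(Y_{\ovk},\Q_p)\xrightarrow{\sim} H^{2d-r}(Y_{\ovk},\Q_p(d-r))
$$
is induced by an algebraic cycle with rational coefficients on $(Y\times Y)_{\ovk}$. Grothendieck's standard conjecture of Lefschetz type predicts that this always holds. It is known for all $r$ for curves, surfaces and abelian varieties \cite{Kl}, for threefolds not of general type \cite{Ta}, for hyperk\"ahler varieties of $K3^{[n]}$-type \cite{CM}, and for products and smooth hyperplane sections of these \cite{Kl}.

\begin{corollary}\label{rational}
Let $r\geq 2$ and assume that $X_K$ satisfies $B_r$. Then
$$
\cl^{\synt}_{i,r}:H^i_{\M}(X,\Q_p(r))\xrightarrow{\sim} H^i_{\synt}(X,r),\quad i\leq r+1.
$$
In particular, $H^{r+1}_{\M}(X,\Q_p(r))\simeq H^r_{\dr}(X_K)/F^r$.
\end{corollary}

We obtain this by passing to the limit in our main result, which has finite coefficients.

\begin{theorem}\label{main}
Let $r\geq 2$ and let $X$ be a smooth projective scheme over $\so_K$ whose generic fiber satisfies $B_r$. Then the map
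$$
H^{r+1}_{\M}(X,\Z/p^n(r))\to H^{r+1}_{\M,\eet}(X,\Z/p^n(r))
$$
is injective, and its cokernel is finite of order bounded independently of $n$. Hence the cycle class map to $H^{r+1}(X_{\eet},\sss'_n(r))$ has kernel and cokernel annihilated by a power of $p$ that does not depend on $n$.
\end{theorem}

Here $\sss'_n(r)$ is the syntomic complex of Fontaine and Messing. There is no condition on $p$ or on the ramification of $K$. In contrast with \cite{EN}, the bound depends on $X$. We have not been able to remove the hypothesis $B_r$, so for a general scheme of relative dimension larger than $r$ the theorem remains conditional.

The additional degree is the one that controls torsion cycles of codimension two.

\begin{corollary}\label{torsion}
Under the hypotheses of Theorem \ref{main}, the $p$-primary torsion subgroup of $H^{r+2}_{\M}(X,\Z(r))$ is the direct sum of a finite group and of $(\Q_p/\Z_p)^c$, where $c$ is the dimension of the cokernel of the syntomic regulator
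$$
H^{r+1}_{\M}(X,\Z(r))\otimes\Q_p\to H^r_{\dr}(X_K)/F^r.
$$
In particular, if $X_K$ satisfies $B_2$, then $\CH^2(X)\{p\}$ is finite if and only if the syntomic regulator on $\CH^2(X,1)\otimes\Q_p$ is surjective.
\end{corollary}

We use this in Corollary \ref{generic} to exhibit infinite torsion in every weight $r\geq 2$. The range in Theorem \ref{main} cannot be enlarged further, even for abelian schemes. The \'etale motivic cohomology of $X$ with finite coefficients is finite, whereas we prove the following in the appendix.

\begin{theorem}\label{sharp}
For every prime $p$ and every $r\geq 2$, there are a finite extension $K$ of $\Q_p$ and an abelian scheme $X$ of relative dimension $r+1$ over $\so_K$ such that $H^{r+2}_{\M}(X,\Z/p(r))$ is infinite.
\end{theorem}

The closest earlier work is that of Saito and Sato \cite{SS1}. In weight two they relate the surjectivity of the regulator to the finiteness of two groups, namely $\CH^2\{p\}$ and a subgroup of unramified $H^3$. The cokernels in Theorem \ref{main} are groups of the second kind, and we bound them without any assumption on the regulator. This matters because Asakura and Saito \cite{AS} found surfaces over $p$-adic fields for which the regulator is not surjective. For coefficients prime to $p$, vanishing theorems for unramified $H^3$ of surfaces over local fields are proved in \cite{SS2} and \cite{KR}. Cycle class maps for relative zero-cycles, which lie at the other end of the range of degrees, are studied in \cite{KEW} and \cite{Lu}.

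Let us outline the proof of Theorem \ref{main}. A class of degree $r+1$ and weight $r$ is motivic exactly when it vanishes at the generic point. For $r\geq2$, the Weil conjectures show that every rational syntomic class of this degree comes from de Rham cohomology modulo $F^r$. Such a class dies on affine opens of the formal completion of $X$, and hence over every henselian valued extension of $K$. The hypothesis $B_r$ lets us recover the class from its restriction to a linear section of dimension $r$. It then remains to prove a local-global principle for $H^{r+1}$ of a field of transcendence degree at most $r$. For curves, principles of this kind are due to Harbater, Hartmann and Krashen \cite{HHK}, who combine a Mayer--Vietoris sequence with the Bloch--Kato Conjecture. We follow that pattern, fibering over the Berkovich projective line and cutting it at points of type 3, as Mehmeti does in \cite{Me}. The gluing obstructions are symbols with algebraically dependent entries, and we kill them by a partition of unity in Milnor $K$-theory.

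\subsubsection{Notation and Conventions}
We write $X_0$ for the special fiber of $X$, and $i:X_0\to X$, $j:X_K\to X$ for the two immersions. We may and do assume that $X$ is connected. For a smooth scheme over a field or over $\so_K$, the groups $H^*_{\M}$ and $H^*_{\M,\eet}$ are the Zariski and \'etale hypercohomology of Bloch's cycle complex. Coefficients $\Z_p(r)$ are defined by the homotopy limit over $n$, and coefficients $\Q_p(r)$ by then inverting $p$. Cohomology of a scheme with no subscript is \'etale. We use freely the Bloch--Kato and Beilinson--Lichtenbaum Conjectures over fields \cite{Vo, GL}. Valuations may have any rank, and $F_v$ denotes the henselization of a field $F$ at a valuation $v$. The mapping fiber of $C\to C'$ is written $[C\to C']$.

\section{Syntomic cohomology in degree $r+1$}
In this section $X$ is smooth and projective over $\so_K$, and $r\geq2$. We do not assume $B_r$.

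\subsection{Syntomic cohomology and differential forms}
As in \cite[\S2]{EN}, we regard the syntomic complex
$$
\sss'_n(r)=[\sj^{[r]}_n\xrightarrow{p^r-\varphi}\so^{\crr}_n]
$$
as a complex on the \'etale site of $X_0$. We obtain $H^*_{\synt}(X,r)$ from its cohomology by taking the homotopy limit and inverting $p$. The period map of Fontaine and Messing \cite{FM} is a morphism
$$
\alpha_r:\sss'_n(r)\to i^*\R j_*\Z/p^n(r)',
$$
where $\Z/p^n(r)'$ is the reduction of a fixed lattice in $\Q_p(r)$. We need the following comparison.

\begin{theorem}[{\cite[Theorem 3.10, Corollary 3.13]{EN}}]\label{EN}
The cycle class maps $H^*_{\M,\eet}(X,\Z/p^n(r))\to H^*(X_{\eet},\sss'_n(r))$ have kernels and cokernels annihilated by a power of $p$ independent of $n$. They induce an isomorphism $H^*_{\M,\eet}(X,\Q_p(r))\simeq H^*_{\synt}(X,r)$, under which $\alpha_r$ becomes the restriction to $H^*(X_K,\Q_p(r))$.
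\end{theorem}

The inclusion of $\sj_n^{[r]}$ in $\so_n^{\crr}$ gives a distinguished triangle
\begin{equation}\label{triangle}
(\so_n^{\crr}/\sj_n^{[r]})[-1]\xrightarrow{\ \partial\ }\sss'_n(r)\to[\so_n^{\crr}\xrightarrow{p^r-\varphi}\so_n^{\crr}].
\end{equation}

\begin{lemma}\label{weights}
\begin{enumerate}
\item The map $\partial$ induces an isomorphism $H^r_{\dr}(X_K)/F^r\simeq H^{r+1}_{\synt}(X,r)$.
\item We have $H^{r+1}(X_K,\Q_p(r))=H^1(K,H^r(X_{\ovk},\Q_p(r)))$.
\end{enumerate}
\end{lemma}
\begin{proof}
After taking limits and inverting $p$, the outer terms of (\ref{triangle}) compute $(\R\Gamma_{\dr}(X_K)/F^r)[-1]$ and the fiber of $p^r-\varphi$ on $\R\Gamma_{\crr}(X_0)_{\Q}$; see \cite[Appendix A]{EN}. By \cite{KM}, $H^m_{\crr}(X_0)_{\Q}$ is pure of weight $m$. So $p^r-\varphi$ is bijective on it unless $m=2r$. Since $r+1<2r$, this proves (1).

By the Hochschild--Serre spectral sequence and local duality, (2) follows if
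$$
H^{r+1}(X_{\ovk},\Q_p(r))\quad\text{and}\quad H^{r-1}(X_{\ovk},\Q_p(r-1))^*
$$
have no nonzero Galois invariants. By the crystalline comparison theorem \cite{Fa}, these representations are crystalline with Frobenius weights $1-r$ and $r-1$. Neither weight is zero.
\end{proof}

\subsection{Local triviality}
\begin{definition}
Let $Y$ be a smooth projective $K$-scheme and let $c\in H^m(Y,\Z_p(s))$.
\begin{enumerate}
\item We call $c$ \emph{locally trivial} if, for every henselian valued field $L$ extending the valued field $K$ and every point of $Y(L)$, the pullback of $c$ to $H^m(L,\Z/p^n(s))$ vanishes for all $n$.
\item We call $c$ \emph{motivic} if its reduction modulo $p^n$ comes from $H^m_{\M}(Y,\Z/p^n(s))$ for all $n$.
\end{enumerate}
\end{definition}
Both properties are preserved by pullback. The second is also preserved by pushforward and by multiplication with classes of algebraic cycles, because the \'etale cycle class map respects these operations \cite{GL}.

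\begin{proposition}\label{local}
Let $c\in H^{r+1}_{\M,\eet}(X,\Z_p(r))$ and let $c_K$ be its restriction to $X_K$. Then $p^Nc_K$ is locally trivial for some $N$.
\end{proposition}
\begin{proof}
Identify $\Z/p^n(r)'$ with $\Z/p^n(r)$ by rescaling. By Theorem \ref{EN} and Lemma \ref{weights}(1), there is $N$ such that, for every $n$, the reduction of $p^Nc_K$ has the form $\alpha_r\partial(b_n)$ with $b_n\in H^r(X_0,\so_n^{\crr}/\sj_n^{[r]})$.

Let $U\subset X$ be an affine open. The cohomology of $\so_n^{\crr}/\sj_n^{[r]}$ on $U_0$ is computed by the complex $\so_D/J^{[r-\bullet]}_D\otimes\Omega^{\bullet}$, where $D$ is the divided power envelope of $U\otimes\Z/p^n$ in an affine space. This complex is zero in degrees $\geq r$. So $b_n$ vanishes on $U_0$. It follows that $p^Nc_K$ vanishes, for every point $y\in X_0$, in
$$
H^{r+1}(y,i^*\R j_*\Z/p^n(r))=H^{r+1}(\so^h_{X,y}[1/p],\Z/p^n(r)).
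$$
Now let $L$ be a henselian valued extension of $K$. Since $X$ is proper, a point of $X(L)$ extends to $\Spec\so_L$, and the closed point goes to some $y\in X_0$. Since $\so_L$ is henselian, the point factors through $\Spec\so^h_{X,y}[1/p]$.
\end{proof}

\subsection{The obstruction at the generic point}
\begin{lemma}\label{obstruction}
Let $Y$ be connected and smooth over $K$ or over $\so_K$, with function field $F$. The map
$$
H^m_{\M}(Y,\Z/p^n(r))\to H^m_{\M,\eet}(Y,\Z/p^n(r))
$$
is bijective for $m\leq r$. For $m=r+1$ it is injective, and its image consists of the classes that vanish in $H^{r+1}(F,\Z/p^n(r))$.
\end{lemma}
\begin{proof}
Let $C(Y)$ be the cone of $\R\Gamma_{\M}(Y,\Z/p^n(r))\to\R\Gamma_{\M,\eet}(Y,\Z/p^n(r))$. We have to show that it has no cohomology in degrees $\leq r$, and that $H^{r+1}C(Y)$ injects into $H^{r+1}(F,\Z/p^n(r))$.

Over $K$, the Beilinson--Lichtenbaum Conjecture gives the vanishing and identifies $H^{r+1}C(Y)$ with the global sections of the Zariski sheaf $\mathcal H^{r+1}(\Z/p^n(r))$. These inject into the generic stalk by \cite{BO}.

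Over $\so_K$, the Nisnevich and \'etale localization triangles of \cite{Ge} (see also the proof of \cite[Theorem 3.10]{EN}) give a distinguished triangle $C(Y)\to C'\to C_0$, where
\begin{align*}
C'&=\Cone\big(\R\Gamma_{\M}(Y_K,\Z/p^n(r))\to\R\Gamma(Y_{\eet},\tau_{\leq r}\R j_*\Z/p^n(r))\big),\\
C_0&=\Cone\big(\R\Gamma(Y_{0,\mathrm{Nis}},W_n\Omega^{r-1}_{\log})\to\R\Gamma(Y_{0,\eet},W_n\Omega^{r-1}_{\log})\big)[-r].
\end{align*}
The complex $C_0$ lies in degrees $\geq r+1$. So does the cone of $C'\to C(Y_K)$, which is the cohomology of $\tau_{>r}\R j_*\Z/p^n(r)$. Hence $H^mC(Y)\to H^mC(Y_K)$ is injective for $m\leq r+1$.
\end{proof}

\section{A local-global principle}
We call a field $k$ \emph{admissible} if it has characteristic zero and is henselian for a nontrivial nonarchimedean absolute value with countable value group. We need the next statement only for $k=K$, but the induction passes through more general base fields.

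\begin{proposition}\label{hasse}
Let $k$ be admissible and let $F/k$ be an extension of finite transcendence degree $d$. Let $r\geq d$. Then the map
$$
H^{r+1}(F,\Z/p^n(r))\to\prod_vH^{r+1}(F_v,\Z/p^n(r))
$$
is injective, where $v$ runs through the valuations of $F$ that extend the valuation of $k$.
\end{proposition}

\subsection{Symbols}
For elements $z_1,\dots,z_r$ of a field, all different from $0$ and $1$, put
$$
[z_1,\dots,z_r]=\{1-z_1^{-1},\dots,1-z_r^{-1}\}
$$
in Milnor $K$-theory. For $y\neq z$ we have
\begin{equation}\label{subdivide}
[y,z]=[y,z/y]+[y/z,z].
\end{equation}
Indeed, put $a=1-y^{-1}$ and $b=1-z^{-1}$. The Steinberg relation $\{a/b,(b-a)/b\}=0$ gives $\{a,b\}=\{a,b-a\}+\{a-b,b\}$. Now $b-a=y^{-1}(1-y/z)$ and $a-b=z^{-1}(1-z/y)$, while $\{a,y^{-1}\}=\{z^{-1},b\}=0$.

The following lemma is an elementary case of Bloch's method of moving cycles by blowing up the faces of a cube \cite{Bl}. The combinatorial step is the familiar algorithm for making two monomials comparable.

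\begin{lemma}\label{moving}
Let $E$ be an infinite field and let $F/E$ have transcendence degree less than $r$. Then $K_r^M(F)$ is generated by the symbols $[z_1,\dots,z_r]$ for which there is $Q\in E[Z_1,\dots,Z_r]$ with
$$
Q(z_1,\dots,z_r)=0,\qquad Q(\varepsilon)\neq0\quad\text{for all }\varepsilon\in\{0,1\}^r.
$$
\end{lemma}
\begin{proof}
Let $G$ be the subgroup that these symbols generate. It contains every symbol with an entry in $E^*$. Indeed, unless some entry is $1$, such a symbol is $[z_1,\dots,z_r]$ with some $z_i\in E$, and we take $Q=Z_i-z_i$.

Consider a symbol $\{f_1,\dots,f_r\}$. Its entries satisfy a relation $\sum_{m\in I}e_mf^m=0$, with $I\subset\Z^r$ finite and nonempty and $e_m\in E^*$. Put $x_i=c_if_i$, where $c\in(E^*)^r$ will be chosen outside a proper Zariski closed subset. For a basis $b=(b_1,\dots,b_r)$ of $\Z^r$, write $[b]=[x^{b_1},\dots,x^{b_r}]$. Only finitely many bases will occur, and they will depend only on $I$. So for general $c$ none of the monomials $x^{b_i}$ equals $1$. Since $x_i=-(1-x_i)/(1-x_i^{-1})$, the symbol $\{f_1,\dots,f_r\}$ is, modulo $G$, a sum of terms $\pm[b]$ in which $b$ is the standard basis up to signs.

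For $i\neq j$, relation (\ref{subdivide}) gives $[b]=[b']+[b'']$. Here $b'$ is obtained by replacing $b_j$ with $b_j-b_i$, and $b''$ by replacing $b_i$ with $b_i-b_j$. Let a vector have coordinates $(m_1,\dots,m_r)$ in the basis $b$. Its coordinates in $b'$ (resp.\ $b''$) are obtained by replacing $m_i$ (resp.\ $m_j$) with $m_i+m_j$. If it has coordinates of both signs, take for $m_i$ the largest and for $m_j$ the smallest. Then $m_j<m_i+m_j<m_i$. So in both new bases the pair
$$
(\max-\min,\ \text{number of coordinates equal to $\max$ or to $\min$})
$$
is lexicographically smaller. After finitely many steps, in each resulting basis the coordinates are all $\geq0$ or all $\leq0$. Further steps preserve this property.

We apply this to all differences of elements of $I$ in turn. We are reduced to symbols $[b]$ for which there is $m_0\in I$ such that each $m-m_0$, $m\in I$, has nonnegative coordinates in the basis $b$. Using these coordinates as exponents, put
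$$
Q=\sum_{m\in I}e_mc^{-m}Z^{m-m_0}.
$$
Then $Q(x^{b_1},\dots,x^{b_r})=0$. Each $Q(\varepsilon)$ is the sum of $e_mc^{-m}$ over a subset of $I$ that contains $m_0$, so it is nonzero for general $c$. Thus $[b]\in G$.
\end{proof}

We can now construct the partition of unity.

\begin{lemma}\label{partition}
Let $E$ have characteristic zero and let $F/E$ have transcendence degree less than $r$. Let $|\cdot|_{\varepsilon}$, for $\varepsilon\in\{0,1\}^r$, be pairwise inequivalent nontrivial nonarchimedean absolute values on $E$. Then every $\xi\in K^M_r(F)$ is a sum $\sum_{\varepsilon}\xi_{\varepsilon}$, where $\xi_{\varepsilon}$ is divisible by $p$ in $K_r^M(F_v)$ for every valuation $v$ of $F$ extending $|\cdot|_{\varepsilon}$.
\end{lemma}
\begin{proof}
We may take $\xi=[z_1,\dots,z_r]$ with $Q$ as in Lemma \ref{moving}. Expand $Q$ at $\varepsilon$. Since $Q(\varepsilon)\neq0$ and $Q(z)=0$, there is $\rho_{\varepsilon}\in E^*$ with the following property: for every $v$ extending $|\cdot|_{\varepsilon}$, some index $i$ satisfies $|z_i-\varepsilon_i|_v>|\rho_{\varepsilon}|_v$. By weak approximation, choose $a_i\in E$ with $a_i\neq z_i$ and
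$$
|a_i-\varepsilon_i|_{\varepsilon}<|p^2\rho_{\varepsilon}|_{\varepsilon}\quad\text{for all }\varepsilon.
$$
The identity $1-z_i^{-1}=\frac{z_i-a_i}{z_i}\big(\frac{z_i-a_i}{z_i-1}\big)^{-1}$ gives $\xi=\sum_{\varepsilon}\xi_{\varepsilon}$, where
$$
\xi_{\varepsilon}=(-1)^{\varepsilon_1+\dots+\varepsilon_r}\Big\{\frac{z_1-a_1}{z_1-\varepsilon_1},\dots,\frac{z_r-a_r}{z_r-\varepsilon_r}\Big\}.
$$
If $v$ extends $|\cdot|_{\varepsilon}$, some entry of $\xi_{\varepsilon}$ has the form $1+u$ with $|u|_v<|p^2|_v$. By Hensel's lemma it is a $p$-th power in $F_v$.
\end{proof}

\subsection{The Berkovich line}
Let $k$ be admissible, with completion $\hat k$. Let $T$ be the topological space underlying $(\PP^1_{\hat k})^{\an}$. It is a compact real tree \cite[\S4.2]{Ber1}, and the complement of a point of type 3 has two connected components. Since $|k^*|$ is countable, points of type 3 are dense in every arc. Therefore the connected open sets whose boundary is a finite set of points of type 3 form a basis of the topology.

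For distinct points $x,y$ of type 3, let $A(x,y)$ be the closure of the component of $T\setminus\{x,y\}$ that lies between them. Every neighborhood of $x$ contains $A(x,y)$ for infinitely many $y$.

\begin{lemma}\label{tree}
Let $\scc$ be a bounded below complex of abelian sheaves on $T$. Suppose that, for every $x$ of type 3, the group $H^r(\scc_x)$ is generated by germs $g_x$ of classes $g\in H^r(A(x,y),\scc)$ with $g_y=0$, for varying $y$. Then $H^{r+1}(T,\scc)\to\prod_{x\in T}H^{r+1}(\scc_x)$ is injective.
\end{lemma}
\begin{proof}
Let $S$ be a finite set of points of type 3, and let $Z$ run through the closures of the components of $T\setminus S$. Each $x\in S$ lies on exactly two of them, which we order according to the direction of $\infty$. This gives a distinguished triangle
$$
\R\Gamma(T,\scc)\to\bigoplus_Z\R\Gamma(Z,\scc)\to\bigoplus_{x\in S}\scc_x.
$$
These triangles are compatible with enlarging $S$. So the boundary map $\delta_x:H^r(\scc_x)\to H^{r+1}(T,\scc)$ does not depend on the set $S$ containing $x$. Taking $S=\{x,y\}$, we see that $\delta_x$ kills the germs in the statement. Hence $\delta_x=0$.

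Let $\alpha\in H^{r+1}(T,\scc)$ have zero germs. Cover $T$ by finitely many basic open sets on whose closures $\alpha$ vanishes, and let $S$ be the union of their boundaries. Every component of $T\setminus S$ is contained in one of these sets. So $\alpha$ vanishes on every $Z$, and it lies in the sum of the images of the maps $\delta_x$.
\end{proof}

\subsection{Proof of Proposition \ref{hasse}}
We call a class \emph{locally trivial over $k$} if it lies in the kernel in question.

\emph{(1) Reduction to $n=1$.} For any field $L$ of characteristic zero, the Bloch--Kato Conjecture implies that the sequence
$$
0\to H^{r+1}(L,\Z/p(r))\to H^{r+1}(L,\Z/p^n(r))\to H^{r+1}(L,\Z/p^{n-1}(r))
$$
is exact. Applying this to $F$ and to the fields $F_v$, we reduce to $n=1$. By a transfer argument we may assume that $\mu_p\subset k$. From now on the coefficients are $\Z/p$, and we omit them.

We argue by induction on $d$, for all such $k$ and all $r\geq d$ at once. If $d=0$, then $F$ is henselian and there is nothing to prove. Let $d\geq1$ and let $\alpha\in H^{r+1}(F)$ be locally trivial over $k$.

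\emph{(2) Valuations trivial on $k$.} We claim that $\alpha$ vanishes in $F_w$ for every nontrivial valuation $w$ of $F$ that is trivial on $k$.

Let $\kappa$ be the residue field of $w$, let $\Gamma$ be its value group, and let $\rho\geq1$ be the rational rank of $\Gamma$. By Abhyankar's inequality, $\kappa/k$ has transcendence degree at most $d-\rho$. Choose $\pi_1,\dots,\pi_s\in F^*$ whose values form a basis of $\Gamma/p$; we have $s\leq\rho$. Since $\kappa$ has characteristic zero, $H^*(F_w)$ is a free $H^*(\kappa)$-module with basis the symbols $\pi_J$, for $J\subset\{1,\dots,s\}$ \cite{Wa}. Write
$$
\alpha=\sum_J\alpha_J\cup\pi_J,\qquad\alpha_J\in H^{r+1-|J|}(\kappa).
$$
Let $u$ be a valuation of $\kappa$ extending that of $k$, and let $v$ be its composite with $w$. Then $F_v$ is the unramified extension of $F_w$ with residue field $\kappa_u$. As $\alpha$ vanishes in $F_v$, every $\alpha_J$ vanishes in $\kappa_u$. Since $r-|J|\geq d-\rho$, the induction hypothesis gives $\alpha_J=0$.

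\emph{(3) Fibering over the line.} Choose $t\in F$ transcendental over $k$ and put $E=k(t)$. To each $x\in T$ we attach an admissible field $E_x$, algebraic over $E$, as follows. If $x$ lies over the generic point of $\PP^1_k$, it defines an absolute value on $E$, and $E_x$ is the corresponding henselization. Its completion is $\mathcal H(x)$. If $x$ lies over a closed point of $\PP^1_k$, then $E_x$ is the henselization of $E$ for the discrete valuation of that point. Put $F_x=F\otimes_EE_x$. This ring is ind-\'etale over $F$, so a cohomology class on it vanishes as soon as it vanishes in every residue field.

Let $\eta:\Spec F\to\PP^1_k$ be the map given by $t$, and put $\sk=\R\eta_*\Z/p$. Pull $\sk$ back to the \'etale site of $(\PP^1_{\hat k})^{\an}$, and let $\scc$ be its derived direct image on $T$. The fields $k$ and $\hat k$ have the same absolute Galois group. Proper base change and the comparison theorem for torsion sheaves on proper schemes \cite[Theorem 7.1.1]{Ber2} therefore give
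$$
H^*(F)=H^*(\PP^1_k,\sk)=H^*(T,\scc).
$$
By \cite[Proposition 4.2.4]{Ber2}, the stalk $\scc_x$ is the Galois cohomology of $\mathcal H(x)$ with coefficients in the pullback of $\sk$. Hence
$$
H^*(\scc_x)=H^*(F_x).
$$
For $x$ over the generic point, this holds because $E_x$ and $\mathcal H(x)$ have the same absolute Galois group. For $x$ over a closed point $y$, both sides equal $H^*(\so^h_{\PP^1,y},\sk)$.

\emph{(4) The germs of $\alpha$ vanish.} Let $F'$ be a residue field of $F_x$. It has transcendence degree $d-1$ over $E_x$. Consider a valuation of $F'$ extending that of $E_x$. Its restriction to $F$ either extends the valuation of $k$ or is of the kind treated in (2). So the image of $\alpha$ in $H^{r+1}(F')$ is locally trivial over $E_x$, and it is zero by induction.

\emph{(5) Gluing.} It remains to check the hypothesis of Lemma \ref{tree}. Let $x$ be of type 3 and let $\xi\in H^r(F_x)$. This class comes from $H^r(F\otimes_EE')$ for a finite extension $E'$ of $E$ inside $E_x$. Let $B\to\PP^1_k$ be \'etale with function field $E'$. The embedding $E'\subset\mathcal H(x)$ defines a point of $B_{\hat k}^{\an}$ above $x$ with completed residue field $\mathcal H(x)$. By \cite[Theorem 3.4.1]{Ber2}, there is a section through this point over a neighborhood $V$ of $x$. Pulling back along it gives a map
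$$
H^r(F\otimes_EE')=H^r(B,\sk)\to H^r(V,\scc).
$$
At a point $y\in V$ of type 3, the section defines an embedding $E'\to E_y$, and the germ of this map at $y$ is induced by that embedding.

Choose distinct points $y_{\varepsilon}\neq x$ of type 3, for $\varepsilon\in\{0,1\}^r$, with $A(x,y_{\varepsilon})\subset V$. They induce pairwise inequivalent absolute values on $E'$. The ring $F\otimes_EE'$ is a finite product of fields of transcendence degree $d-1<r$ over $E'$. Apply the Bloch--Kato Conjecture and Lemma \ref{partition} to each factor. We get
$$
\xi=\sum_{\varepsilon}\xi_{\varepsilon}\quad\text{in }H^r(F\otimes_EE'),
$$
where the image of $\xi_{\varepsilon}$ in each residue field of $F_{y_{\varepsilon}}$ is locally trivial over $E_{y_{\varepsilon}}$. These residue fields have transcendence degree $d-1\leq r-1$. By induction, $\xi_{\varepsilon}$ vanishes in $F_{y_{\varepsilon}}$. Thus $\xi_{\varepsilon}$ defines a class on $A(x,y_{\varepsilon})$ whose germ at $y_{\varepsilon}$ is zero. Lemma \ref{tree} now gives $\alpha=0$. \qed

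\section{Syntomic cohomology and motivic cohomology}
\subsection{The comparison theorem}
\begin{proposition}\label{key}
Let $X$ and $r$ be as in Theorem \ref{main}. For every $c\in H^{r+1}_{\M,\eet}(X,\Z_p(r))$ there is $N$ such that $p^Nc_K$ is motivic.
\end{proposition}
\begin{proof}
By Proposition \ref{local} we may assume that $c_K$ is locally trivial. Let $d=\dim X_K$. If $d\leq r$, put $S=X_K$. Otherwise let $S$ be a smooth linear section of $X_K$ of dimension $r$. Write $\iota:S\to X_K$ for the inclusion. The class $\iota^*c_K$ is locally trivial. By Proposition \ref{hasse}, its reductions modulo $p^n$ vanish at the generic point of $S$. So it is motivic, by Lemma \ref{obstruction}. This settles the case $d\leq r$.

Let $d>r$. Choose a cycle $\Gamma$ inducing the inverse of $L^{d-r}$. This inverse is Galois equivariant. After summing over conjugates and clearing denominators, we may therefore assume that $\Gamma\in\CH^r(X_K\times X_K)$ and that it induces $e$ times the inverse, for some integer $e>0$. Since $\iota_*\iota^*=L^{d-r}$, the correspondence $\Gamma_*\iota_*\iota^*$ acts as multiplication by $e$ on $H^r(X_{\ovk},\Q_p(r))$. By Lemma \ref{weights}(2), it acts in the same way on $H^{r+1}(X_K,\Q_p(r))$. Hence $ec_K$ differs from the motivic class $\Gamma_*\iota_*(\iota^*c_K)$ by a torsion element.
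\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Injectivity is part of Lemma \ref{obstruction}. By \cite{Ge}, the \'etale motivic complex $\Z/p^n(r)$ on $X$ is the $p$-adic \'etale Tate twist of \cite{Sa}, whose cohomology groups are finite \cite[\S10]{Sa}. So the $\Z_p$-modules $P^m=H^m_{\M,\eet}(X,\Z_p(r))$ are finitely generated, and there are exact sequences
$$
0\to P^{r+1}/p^n\to H^{r+1}_{\M,\eet}(X,\Z/p^n(r))\to P^{r+2}[p^n]\to0.
$$
By finite generation, one $N$ works in Proposition \ref{key} for all $c\in P^{r+1}$. The reductions of the classes $p^Nc$ then vanish at the generic point of $X$. By Lemma \ref{obstruction}, they come from $H^{r+1}_{\M}(X,\Z/p^n(r))$. The cokernel in the theorem therefore has order at most $|P^{r+1}/p^N|\cdot|P^{r+2}_{\mathrm{tors}}|$. The last assertion follows from Theorem \ref{EN}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rational}]
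In degrees $\leq r+1$, all the groups with coefficients $\Z/p^n(r)$ are finite. Pass to the limit in Lemma \ref{obstruction} and Theorem \ref{main}, and invert $p$. Then apply Theorem \ref{EN} and Lemma \ref{weights}(1).
\end{proof}

\subsection{Torsion and regulators}
\begin{proof}[Proof of Corollary \ref{torsion}]
Put $M=H^{r+1}_{\M}(X,\Z(r))$ and $M'=H^{r+2}_{\M}(X,\Z(r))$. We have exact sequences of finite groups
$$
0\to M/p^n\to H^{r+1}_{\M}(X,\Z/p^n(r))\to M'[p^n]\to0.
$$
Since $M'[p]$ is finite, $M'\{p\}$ is the sum of a finite group and of $(\Q_p/\Z_p)^c$, where $c$ is the rank of the Tate module $T_pM'$. In the limit, $T_pM'$ is the quotient of $H^{r+1}_{\M}(X,\Z_p(r))$ by the closure of the image of $M$. This closure is the $\Z_p$-span, since the ambient module is finitely generated. We conclude by Corollary \ref{rational}.
\end{proof}

To obtain examples, we bound the regulator by a genericity argument, in the manner of \cite{AS}.

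\begin{corollary}\label{generic}
Let $r\geq2$. Let $X\subset\PP^{r+1}_{\so_K}$ be a smooth hypersurface of sufficiently large degree, whose coefficients are algebraically independent over $\Q$. Then $H^{r+2}_{\M}(X,\Z(r))\{p\}$ is infinite. If $r$ is odd, its corank is
$$
[K:\Q_p]\,\big(b_r(X_K)-h^{r,0}(X_K)\big).
$$
\end{corollary}
\begin{proof}
An element of $H^{r+1}_{\M}(X_K,\Z(r))$ spreads out to a family of hypersurfaces $X_B\subset\PP^{r+1}_B$, where $B$ is a $\Q$-variety with function field contained in $K$. By the assumption on the coefficients, we may take $B$ to be smooth over the space of equations. Nori's connectivity theorem \cite{No2} says that, for large degree, the pair $(\PP^{r+1}_B(\mathbf C),X_B(\mathbf C))$ has no rational cohomology in degrees $\leq2r$. By the comparison theorem and the Hochschild--Serre spectral sequence, the same is true for the continuous \'etale cohomology of $(\PP^{r+1}_B,X_B)$ with coefficients $\Q_p(r)$.

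Since $r+2\leq2r$, the \'etale class of our element comes from $H^{r+1}(\PP^{r+1}_K,\Q_p(r))$. This space is zero for odd $r$. For even $r$ it is $H^1(K,\Q_p(r/2))$, of dimension at most $[K:\Q_p]+1$.

We have $H^0(X_0,\Omega^{r-1})=0$, hence $H^0(X_0,W_n\Omega^{r-1}_{\log})=0$. By localization and Lemma \ref{obstruction}, $H^{r+1}_{\M}(X,\Q_p(r))$ injects into $H^{r+1}(X_K,\Q_p(r))$. So the bounds just obtained apply to the rank of the syntomic regulator. Now use Corollary \ref{torsion}, noting that $b_r-h^{r,0}$ tends to infinity with the degree.
\end{proof}

\appendix
\section{Motivic cohomology in degree $r+2$}
We prove Theorem \ref{sharp}. The argument combines Nori's translates of the Ceresa cycle \cite{No1} with the method of Bloch and Esnault \cite{BE}, as in Totaro's paper \cite{To}. The use of products with torsion points goes back to Schoen \cite{Sch}. Rosenschon and Srinivas \cite{RS} first used isogenies to obtain infinite Chow groups modulo a prime over a $p$-adic field.

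Put $m=r-2$. Choose a principally polarized abelian threefold $A$ and elliptic curves $E_1,\dots,E_m$ over a finite extension $K_0$ of $\Q_p$. We require that they have good ordinary reduction and that their moduli be algebraically independent over $\Q$. This is possible because a residue disc contains points that are generic over $\Q$. Put $Y=A\times E_1\times\dots\times E_m$. Let $F\subset\ovk_0$ be the function field over $\overline{\Q}$ of the product of the moduli spaces, with some level $\geq3$. We regard $Y$ also as a variety over $F$, and we omit Tate twists over $F$.

\emph{(1) Classes that survive at the generic point.} Let $N_n\subset H^{r+1}(Y_{\ovf},\Z_p)$ be the kernel of the map to $H^{r+1}(\ovf(Y),\Z/p^n)$, and let $N=\bigcap_nN_n$. By the Bloch--Kato Conjecture, $\Z/p^n\to\Z/p^{n+1}$ induces an injection on the cohomology of $\ovf(Y)$. So $N$ is saturated. Consider the summand
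$$
W=H^3_{\mathrm{prim}}(A_{\ovf})\otimes H^1(E_{1,\ovf})\otimes\dots\otimes H^1(E_{m,\ovf})
$$
of $H^{r+1}(Y_{\ovf},\Q_p)$. It is an irreducible representation of $G_F$, because the monodromy is Zariski dense in $\mathrm{Sp}_6\times\mathrm{SL}_2^m$. All other summands of the K\"unneth and Lefschetz decompositions are supported on divisors, so they lie in $N\otimes\Q$.

We now use \cite[Theorem 1.2]{BE}: if a smooth projective variety has good ordinary reduction, and the reduction has torsion-free crystalline cohomology and a nonzero $s$-form, then its geometric $H^s$ modulo $p$ has nonzero image at the generic point. This applies to $Y$ with $s=r+1$. Hence $\Lambda=H^{r+1}(Y_{\ovf},\Z_p)/N$ is a lattice in $W$. By compactness, for every $k$ the image of $N_n$ lies in $p^k\Lambda$ once $n$ is large.

\emph{(2) One nonzero class.} Over $\ovf$, the threefold $A$ is the Jacobian of a nonhyperelliptic curve $C$. Let $f:C\to A$ be given by $x\mapsto4x-K_C$, and put $z=f_*[C]-(-1)_*f_*[C]$. This cycle is homologically trivial and is well defined up to sign. By Hain's computation of its monodromy \cite{Ha}, its Abel--Jacobi class with coefficients in $H^3_{\mathrm{prim}}(A_{\ovf},\Q_p)$ is nonzero over every finite extension of the function field of the moduli space of curves of genus three; see also \cite{To}.

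Choose nonzero elements $\beta_i\in T_pE_i=H^1_{\M}(E_{i,\ovf},\Z_p(1))$, and put $\beta=\beta_1\times\dots\times\beta_m$. We claim that
\begin{equation}\label{nonzero}
2z\times\beta\neq0\quad\text{in }H^{r+2}_{\M}(Y_{\ovf},\Z/p^n(r))\text{ for large }n.
\end{equation}
Let $G\subset G_F$ be the subgroup fixing $z$ and all torsion points of the $E_i$. Since the moduli are independent, the Abel--Jacobi class of $2z\times\beta$ has nonzero image in $H^1(G,W)$. So it has nonzero image in $H^1(G,\Lambda/p^k)$ for some $k$. Choose $n\geq k$ such that $N_n$ maps into $p^k\Lambda$.

Suppose that $2z\times\beta$ vanishes modulo $p^n$ over $\ovf$. Compare the hypercohomology spectral sequences of $G$ with coefficients in the motivic and in the \'etale complex of $Y_{\ovf}$. They show that the Abel--Jacobi class modulo $p^n$ comes from $H^1(G,H^{r+1}_{\M}(Y_{\ovf},\Z/p^n(r)))$. But motivic classes of degree $r+1$ and weight $r$ vanish at the generic point, so they map to zero in $\Lambda/p^k$. This contradiction proves (\ref{nonzero}). We fix such an $n$.

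\emph{(3) Infinitely many classes.} Let $\ell\neq p$ be a prime and let $H\subset A[\ell]$ be a Lagrangian subgroup. Then $A/H$ is again a generic principally polarized threefold. It is the conjugate of $A$ by an automorphism of $\ovf$ that fixes the $E_i$ and their torsion points. Let $z_H$ be the pullback to $A$ of the cycle $z$ on $A/H$, and put $y_H=z_H\times\beta$. The isogeny has degree prime to $p$, so (\ref{nonzero}) gives $2y_H\neq0$.

Let $G_0\subset G_F$ be the subgroup fixing all torsion points of $Y$. It acts on $y_H$ through the quadratic character $\chi_H$ defined by the Torelli double cover for $A/H$. Thus $y_H\neq y_{H'}$ whenever $\chi_H\neq\chi_{H'}$.

The Torelli cover is branched along the hyperelliptic divisor, while the level covers are \'etale. So $\chi_H$ determines the translate $g_H^{-1}D$ of the hyperelliptic divisor $D$ in the Siegel space, where $g_H\in\mathrm{Sp}_6(\mathbf R)$ represents the isogeny. The stabilizer of $D$ is a closed proper subgroup containing the Zariski dense lattice $\mathrm{Sp}_6(\Z)$. It is therefore discrete, and $\mathrm{Sp}_6(\Z)$ has finite index in it. Hence $\chi_H$ determines $A/H$ up to finitely many possibilities. The quotients for two different primes $\ell,\ell'$ are not isomorphic, since $A$ has no endomorphism of degree $(\ell\ell')^3$. Consequently, any choice of one subgroup $H$ for each of infinitely many primes $\ell$ yields infinitely many distinct classes $y_H$. They remain distinct over $\ovk_0$, by specialization.

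\emph{(4) Descent to a $p$-adic field.} Let $K$ be a finite extension of $K_0$ that contains all quadratic extensions of $K_0$ and over which the points of the $E_i[p^n]$ are rational. Let $X$ be the abelian scheme over $\so_K$ extending $Y_K$.

There are infinitely many primes $\ell\neq p$ modulo which the Frobenius polynomial of the reduction of $A$ splits into linear factors. For these, Frobenius is a symplectic similitude of $A[\ell]$ with eigenvalues in $\mathbf F_{\ell}$, so it stabilizes a Lagrangian $H$. Then $A/H$ is defined over $K_0$. It becomes a Jacobian over an extension of degree at most two \cite{OU}, so $z_H$ is defined over $K$.

The cycle $z_H$ extends to the smooth model by taking its closure. The reductions of the $\beta_i$ modulo $p^n$ extend too, as they come from $p^n$-torsion line bundles. Using the products in motivic cohomology over $\so_K$ \cite{Sp}, we see that $y_H$ comes from $H^{r+2}_{\M}(X,\Z/p^n(r))$. This group is therefore infinite. By d\'evissage, so is $H^{r+2}_{\M}(X,\Z/p(r))$. \qed

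\end{document}
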